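\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{booktabs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Norm}{\mathrm{N}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Determining norm-Euclidean cyclic quintic and septic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove unconditionally that exactly three cyclic quintic fields and two
cyclic septic fields are norm-Euclidean, and that in eleven further prime
degrees no Galois field is norm-Euclidean. Lezowski and McGown obtained these
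statements under the generalised Riemann hypothesis. Our proof applies
Heilbronn's criterion to all pairs of small inert primes simultaneously. For
every odd prime degree below $100$, it bounds the conductor within the range
of existing computations.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
Let $K$ be a number field with ring of integers $\OO$ and norm map $\Norm$.
The field is \emph{norm-Euclidean} if for each $\xi\in K$ there is a
$\gamma\in\OO$ with $|\Norm(\xi-\gamma)|<1$. Few infinite families of fields
have had their norm-Euclidean members determined. The quadratic fields were
settled by 1952, the cyclic cubic fields in~\cite{Cubic}, and the complex
cubic fields by Bagger, Booker and Trudgian~\cite{BBT}.

We consider Galois fields of odd prime degree $\ell$. Such a field is cyclic,
and its discriminant is $f^{\ell-1}$, where $f$ is the conductor. If it has
class number one, then by genus theory either $f=\ell^2$ or $f$ is a prime
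congruent to $1$ modulo $\ell$; see \cite[\S2.1]{McG}. When $f$ is prime we
fix a Dirichlet character $\chi$ modulo $f$ of order $\ell$. A prime $q\ne f$
splits completely in $K$ if $\chi(q)=1$, and is inert otherwise.

Heilbronn~\cite{Hei} showed that each $\ell$ admits only finitely many
norm-Euclidean cyclic fields, and McGown~\cite{McG} made this explicit.
Lezowski and McGown~\cite{LM} searched all conductors up to at least $10^{13}$
for $\ell<100$. They proved that nothing lies beyond their search if the
generalised Riemann hypothesis (GRH) holds. Their unconditional bounds were
$f<10^{55}$ for $\ell=5$ and $f<10^{59}$ for $\ell=7$, rising to $10^{84}$ for
$\ell=97$; see also \cite{Fra,Bag}. For $\ell=3$ the gap was closed
in~\cite{Cubic}, by Burgess-type estimates above $10^{22}$ and a large
computation below that point. We close it for every $\ell<100$.

\begin{thm}\label{thm:main}
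Let $K$ be a Galois number field of odd prime degree $\ell<100$ and
conductor~$f$.
\begin{enumerate}
\item If $\ell=5$, then $K$ is norm-Euclidean if and only if
      $f\in\{11,31,41\}$.
\item If $\ell=7$, then $K$ is norm-Euclidean if and only if $f\in\{29,43\}$.
\item If $\ell\in\{19,31,37,43,47,59,67,71,73,79,97\}$, then $K$ is not
      norm-Euclidean.
\item In all cases, if $K$ is norm-Euclidean then it appears in
      Table~\ref{tab:list}.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\caption{Possible conductors, from \cite{LM}}\label{tab:list}
\centering
\begin{tabular}{rl@{\qquad}rl}
\toprule
$\ell$ & $f$ & $\ell$ & $f$\\
\midrule
$3$  & $7,9,13,19,31,37,43,61,67,103,109,127,157$ & $29$ & $59$\\
$5$  & $11,31,41$  & $41$ & $83$\\
$7$  & $29,43$     & $53$ & $107$\\
$11$ & $23,67,331$ & $61$ & $367$\\
$13$ & $53,131$    & $83$ & $167,499$\\
$17$ & $137$       & $89$ & $179$\\
$23$ & $47,139$    &      & \\
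\bottomrule
\end{tabular}
\end{table}

We do not decide whether the fifteen fields of degree at least $11$ in
Table~\ref{tab:list} are norm-Euclidean. For $\ell=3$, part~(4) gives a short
new proof that the list in~\cite{Cubic} is complete, with no need to examine
conductors above $10^{13}$.

Theorem~\ref{thm:main} follows from the computations of~\cite{LM} and the next
result, whose proof needs no new machine computation.

\begin{thm}\label{thm:bound}
The conductor of a norm-Euclidean cyclic field of odd prime degree $\ell<100$
satisfies
\[
   f<\max\bigl\{10^{13},\ 4.5\cdot10^{9}\,\ell^{2}\bigr\}.
\]
\end{thm}

\begin{rem}
For $\ell>50$ this is smaller than the bound obtained under GRH in
\cite[Prop.~2.1]{LM}. Senge~\cite{Sen} reports a recent Lean development that
derives the Riemann hypothesis for the zeta-functions of totally real fields
from three published theorems. We have not verified that development. If it is
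correct, then together with~\cite{LM} it also yields Theorem~\ref{thm:main}.
Our argument is independent of it, and uses no information on the zeros of
$L(s,\chi)$.
\end{rem}

The Euclidean property enters only through Heilbronn's criterion~\cite{Hei}.
We recall its proof.

\begin{prop}\label{prop:crit}
Suppose that $K$ is norm-Euclidean and that $f$ is prime. If $0<a<f$ and
$\chi(a)=1$, then at least one of $a$ and $f-a$ is the norm of an ideal of
$\OO$. Any inert prime dividing that number divides it at least $\ell$ times.
\end{prop}

\begin{proof}
We have $f\OO=\fp^{\ell}$, and $\fp=(\pi)$ because $\OO$ is principal. Choose
$b\in\Z$ with $b^{\ell}\equiv a\pmod f$, and write $b=\pi\gamma+\rho$ with
$\gamma,\rho\in\OO$ and $|\Norm\rho|<f$. Since $\fp$ is Galois invariant,
every conjugate of $\rho$ is congruent to $b$ modulo $\fp$. Hence
$\Norm\rho\equiv a\pmod f$, and so $\Norm\rho$ equals $a$ or $a-f$. The last
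statement holds because the only prime ideal above an inert prime $q$ has norm
$q^{\ell}$.
\end{proof}

In \cite{McG,LM,Cubic} the criterion is applied to the two least inert primes,
which must then be shown to be very small. Our observation is that every pair
of inert primes produces an interval on which $\chi$ almost omits a value, and
that these intervals can be made disjoint. A single second-moment estimate
then limits the number of pairs. Combining intervals at Farey fractions with a
moment bound goes back to Burgess~\cite{Bur}, and is also used in~\cite{Cubic}
to bound non-residues. Here the intervals come from Heilbronn's criterion
itself.

Section~\ref{sec:intervals} constructs the intervals, and
Section~\ref{sec:count} deduces that a norm-Euclidean field has few small
inert primes. Section~\ref{sec:split} develops an explicit form of
Vinogradov's trick, which forces many small primes to be inert. The two
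estimates are compared in Section~\ref{sec:bound} to prove
Theorem~\ref{thm:bound}, and Section~\ref{sec:results} completes the
classification.

\subsection*{Conventions}
The letters $q,r,s$ denote primes. In
Sections~\ref{sec:intervals}--\ref{sec:bound} we assume that $K$ is a
counterexample to Theorem~\ref{thm:bound}. Thus $K$ is norm-Euclidean,
$3\le\ell\le97$, the conductor is prime, and
\begin{equation}\label{eq:size}
   f\ge10^{13},\qquad \Lambda:=\frac{\sqrt f}{\ell}>67082 .
\end{equation}
We write $P(t)$ for the number of inert primes up to $t$, and put
\[
   \tau(t)=\sum_{\substack{q\le t\\ q\text{ inert}}}\frac1q .
\]

\section{Intervals with a missing value}\label{sec:intervals}

\subsection{The second moment}
A \emph{block of length $h$} is a set $\{u+1,\dots,u+h\}$ of consecutive
non-zero residues modulo $f$. The first lemma rests on a classical identity;
see Davenport and Erd\H{o}s~\cite{DE}.

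\begin{lem}\label{lem:blocks}
Let $1\le h<f$ and $\eta>0$. Suppose that there are $U$ distinct blocks of
length $h$, on each of which some $\ell$-th root of unity is taken by $\chi$
at most $(1-\eta)h/\ell$ times. The root may depend on the block. Then
\[
   U\eta^{2}h\le(\ell-1)^{2}f .
\]
\end{lem}

\begin{proof}
For $1\le j<\ell$ put $S_j(u)=\sum_{i=1}^{h}\chi^{j}(u+i)$. The sum of
$\chi^j(u+i)\overline{\chi}^{\,j}(u+i')$ over $u$ modulo $f$ is $f-1$ if
$i=i'$ and $-1$ otherwise. Therefore
\begin{equation}\label{eq:moment}
   \sum_{u\bmod f}|S_j(u)|^{2}=h(f-h).
\end{equation}
The number of times that $\chi$ takes the value $\zeta$ on the block
$\{u+1,\dots,u+h\}$ is
\[
   \frac1\ell\Bigl(h+\sum_{j=1}^{\ell-1}\zeta^{-j}S_j(u)\Bigr).
\]
For each of the given blocks we thus have $\sum_j|S_j(u)|\ge\eta h$, and hence
$\sum_j|S_j(u)|^{2}\ge\eta^{2}h^{2}/(\ell-1)$. Now sum over the blocks and
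use~\eqref{eq:moment}.
\end{proof}

\subsection{The interval attached to a pair}
Let $r$ and $s$ be distinct inert primes. There are unique integers $j,k$ with
\[
   js-kr=1,\qquad 0<j<r,\qquad 0<k<s .
\]
Define the open interval
\[
   I(r,s)=\Bigl(\frac ks,\ \frac jr\Bigr)\subset(0,1).
\]
It has length $1/(rs)$, and every fraction in it has denominator at least
$r+s$.

\begin{lem}\label{lem:pair}
Among any $h$ consecutive integers $z$ with $z/f\in I(r,s)$, at most
$h(r^{1-\ell}+s^{1-\ell})+2$ satisfy $\chi(z)=\overline{\chi}(rs)$.
\end{lem}

\begin{proof}
The integers $x=sz-kf$ and $x'=jf-rz$ are positive, and
\[
   rx+sx'=f,\qquad \chi(rx)=\chi(rsz).
\]
If $\chi(rsz)=1$, then Proposition~\ref{prop:crit} with $a=rx$ shows that
$r^{\ell-1}\mid x$ or $s^{\ell-1}\mid x'$. The first condition places $z$ in a
single class modulo $r^{\ell-1}$, and the second places it in a single class
modulo $s^{\ell-1}$.
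\end{proof}

\begin{cor}\label{cor:disjoint}
Let $0\le\theta\le1$ and $\delta>0$. Suppose that there are $R$ pairwise
disjoint open intervals of length $\delta$, each contained in some $I(r,s)$
with $\ell(r^{1-\ell}+s^{1-\ell})\le\theta$. Then
\begin{equation}\label{eq:general}
   \sqrt R\,\bigl((1-\theta)f\delta-4\ell-2\bigr)\le2(\ell-1)\sqrt f .
\end{equation}
If all the primes $r,s$ involved are at least $11$, and
$\delta\ge16/\Lambda^{2}$, then
\begin{equation}\label{eq:simple}
   \sqrt R\,\delta\le\frac2\Lambda .
\end{equation}
\end{cor}

\begin{proof}
Put $h=\lfloor f\delta/2\rfloor$ and $D=(1-\theta)h-2\ell$, so that
$2D\ge(1-\theta)f\delta-4\ell-2$. We may assume that $D>0$. Each interval,
when multiplied by $f$, contains at least $2h-1$ integers, and hence at least
$h$ blocks of length $h$. By Lemma~\ref{lem:pair}, we may apply
Lemma~\ref{lem:blocks} with $U=Rh$ and $\eta=D/h$. This gives
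$RD^{2}\le(\ell-1)^{2}f$, which proves~\eqref{eq:general}.

Under the further hypotheses we may take $\theta=1/(2\ell)$, because
$4\ell^{2}\le11^{\ell-1}$. Moreover $f\delta\ge16\ell^{2}$, so that
$4\ell+2\le f\delta/(2\ell)$. The bracket in~\eqref{eq:general} is then at
least $(1-1/\ell)f\delta$, and \eqref{eq:simple} follows.
\end{proof}

\section{Counting inert primes}\label{sec:count}

\subsection{Separating the intervals}
The intervals $I(r,s)$ can be nested. A parity argument allows us to select
disjoint pieces of them.

\begin{prop}\label{prop:count}
Suppose that $2$, $3$, $5$ and $7$ split in $K$. Then for $0<t\le\Lambda/4$,
\[
   P(t)\le1+\frac{2t^{2}}{\Lambda}.
\]
\end{prop}

\begin{proof}
We may assume that $P(t)\ge2$. Let $\mathcal F$ be the set of fractions in
$[0,1]$ with denominator at most $t$. Distinct elements of $\mathcal F$ differ
by at least $t^{-2}$. For an ordered pair $(r,s)$ of distinct inert primes up
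to $t$, with $I(r,s)=(k/s,j/r)$, define
\[
   \alpha(r,s)=
   \begin{cases}
      k/s         &\text{if } r+s>t,\\
      (j+k)/(r+s) &\text{if } r+s\le t.
   \end{cases}
\]
Both fractions are in lowest terms. We have $\alpha(r,s)\in\mathcal F$ and
$k/s\le\alpha(r,s)<j/r$. Since $j/r\in\mathcal F$, it follows that
\[
   J(r,s):=\bigl(\alpha(r,s),\ \alpha(r,s)+t^{-2}\bigr)\subseteq I(r,s).
\]

We claim that $\alpha(r,s)$ determines $(r,s)$. As $r$ and $s$ are odd, the
denominator is odd in the first case and even in the second, so the case is
determined. In the first case $I(r,s)$ contains no element of $\mathcal F$,
and so $j/r$ is the successor of $k/s$ in $\mathcal F$. In the second case,
write $c=j+k$ and $d=r+s$. Then $cs-kd=1$ and $0<s<d$, so $c/d$ determines
$s$, and also $r=d-s$.

The intervals $J(r,s)$ are therefore pairwise disjoint. Applying
\eqref{eq:simple} with $R=P(t)(P(t)-1)$ and $\delta=t^{-2}$ gives
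$P(t)-1\le\sqrt R\le2t^{2}/\Lambda$.
\end{proof}

\begin{cor}\label{cor:tau}
Suppose that $2$, $3$, $5$ and $7$ split in $K$. Then for $0<t\le\Lambda/4$,
\[
   \tau(t)\le\max\Bigl\{\frac1{11},\ \frac{4t}{\Lambda}\Bigr\}.
\]
\end{cor}

\begin{proof}
This is clear if $P(t)\le1$. Otherwise let $q_1<q_2\le t$ be the two least
inert primes. Applying \eqref{eq:simple} to the single interval $I(q_1,q_2)$
gives $1/q_1\le2q_2/\Lambda$. By partial summation and
Proposition~\ref{prop:count},
\[
   \tau(t)=\frac1{q_1}+\frac{P(t)-1}{t}+\int_{q_2}^{t}\frac{P(u)-1}{u^{2}}\,du
   \le\frac{2q_2}{\Lambda}+\frac{2t}{\Lambda}+\frac{2(t-q_2)}{\Lambda}
   =\frac{4t}{\Lambda}.\qedhere
\]
\end{proof}

\subsection{A very small inert prime}
If one of $2,3,5,7$ is inert, then all other inert primes are large.

\begin{prop}\label{prop:small}
Suppose that $r\le7$ is inert. Then every inert prime $s\ne r$ exceeds
$\Lambda/12$.
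\end{prop}

\begin{proof}
We first show that $s>26$. Put $m=r^{2}s^{2}$ and $h=\lfloor f/(2m)\rfloor$.
The integers $a\in(0,f)$ with
\[
   a\equiv r\pmod{r^{2}},\qquad f-a\equiv s\pmod{s^{2}}
\]
form a progression with difference $m$ and at least $2h$ terms. By
Proposition~\ref{prop:crit}, none of them has $\chi(a)=1$. Dividing by $m$
modulo $f$, we obtain $2h$ consecutive non-zero residues on which $\chi$ omits
the value $\overline{\chi}(m)$. If $h\ge1$, Lemma~\ref{lem:blocks} with $U=h$
and $\eta=1$ gives $h\le(\ell-1)\sqrt f$. In any case
$f/(2m)<h+1\le\ell\sqrt f$. Hence $m>\Lambda/2>183^{2}$, and so $s>26$.

Since $\ell q^{1-\ell}\le3q^{-2}$ for every prime $q$, we may now take
$\theta=3r^{-2}+0.005$ in Corollary~\ref{cor:disjoint}. For each of
$r=2,3,5,7$ this gives $(1-\theta)/r>0.12$. The interval $I(s,r)$ is the
reflection of $I(r,s)$ in the point $\frac12$. Neither contains $\frac12$, so
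they are disjoint. From \eqref{eq:general} with $R=2$ and $\delta=1/(rs)$ we
obtain
\[
   \frac{0.12f}{s}<\sqrt2\,(\ell-1)\sqrt f+4\ell+2<\sqrt2\,\ell\sqrt f .
\]
Thus $s>0.12\Lambda/\sqrt2>\Lambda/12$.
\end{proof}

\section{Integers composed of split primes}\label{sec:split}

If few primes are inert, then many integers have only split prime factors. All
such integers lie in the kernel of $\chi$, which has density $1/\ell$. This is
Vinogradov's trick; an explicit version with different inputs appears
in~\cite{Cubic}. We count with a linear weight. For $t>0$ we have
\begin{equation}\label{eq:W}
   W(t):=\sum_{0<n<t}\Bigl(1-\frac nt\Bigr)=\frac{t-1}{2}+\frac{B(t)}{2t},
   \qquad B(t)=\{t\}(1-\{t\}),
\end{equation}
where $\{t\}$ is the fractional part. Let $V(t)$ be the same sum restricted to
those $n$ whose prime factors all split, and put $v(t)=2V(t)/t$.

\subsection{An upper bound}
We use the smoothed P\'olya--Vinogradov inequality of Levin, Pomerance and
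Soundararajan~\cite{LPS}.

\begin{lem}\label{lem:pv}
Let $0<X\le f$. For $1\le j<\ell$,
\begin{equation}\label{eq:pv}
   \Bigl|\sum_{0<n<X}\Bigl(1-\frac nX\Bigr)\chi^{j}(n)\Bigr|\le\frac{\sqrt f}2 .
\end{equation}
Consequently,
\begin{equation}\label{eq:upper}
   v(X)\le\frac1\ell+\Bigl(1-\frac1\ell\Bigr)\frac{\sqrt f}{X}.
\end{equation}
\end{lem}

\begin{proof}
Let $w(x)=\max\{0,1-|x|\}$ and
$\Phi(\alpha)=\sum_{n\in\Z}w(n/X)e^{2\pi in\alpha}$. The Fourier transform of
$w$ is non-negative, so $\Phi\ge0$ by Poisson summation. Also
$\sum_{m\bmod f}\Phi(m/f)=f$, because $X\le f$. Expand $\chi^j$ in additive
characters. Its Gauss sum has modulus $\sqrt f$, and so
\[
   \Bigl|\sum_{n\in\Z}w(n/X)\chi^{j}(n)\Bigr|
   \le\frac1{\sqrt f}\sum_{m\bmod f}\Phi(m/f)=\sqrt f .
\]
A character of odd order is even, so this proves~\eqref{eq:pv}. Detecting the
condition $\chi(n)=1$ by orthogonality gives
$\ell V(X)\le W(X)+(\ell-1)\sqrt f/2$. Since $W(X)\le X/2$, we
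obtain~\eqref{eq:upper}.
\end{proof}

\subsection{Sums over primes}
Define $\Delta_0$ and $\Delta_1$ by
\[
   \sum_{q\le x}\frac1q=\log\log x+C_0+\Delta_0(x),\qquad
   \sum_{q\le x}\frac{\log q}q=\log x+C_1+\Delta_1(x),
\]
where $C_0=0.2614\ldots$ and $C_1=-1.3325\ldots$ are the Mertens constants.
Rosser and Schoenfeld \cite[Thms.~5, 20, 21]{RS} proved that
$|\Delta_0(x)|<1/(2\log^{2}x)$ for $x\ge286$, and that
\[
   0<\Delta_0(x)<\frac{2}{\sqrt x\log x},\qquad
   0<\Delta_1(x)<\frac{2.07}{\sqrt x}\qquad(1<x\le10^{8}).
\]
Treating $x\le10^{8}$ and $x>10^{8}$ separately, we deduce that
\begin{equation}\label{eq:mertens0}
   \sum_{y<q\le x}\frac1q\le\log\frac{\log x}{\log y}+0.003
   \qquad(1<y\le x,\ x\ge8000).
\end{equation}
We also have
\begin{equation}\label{eq:mertens1}
   \sum_{y<q\le x}\frac{\log q}q\ge\log\frac xy-\frac{2.07}{\sqrt y}
   \qquad(1<y\le x\le10^{8}).
\end{equation}

\subsection{Two lower bounds}

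\begin{lem}\label{lem:lower}
Let $y>1$ and $14\max\{y,8000\}\le t\le f$. Then
\[
   v(t)\ge0.9969-\tau(y)-\log\frac{\log t-0.8}{\log y}.
\]
\end{lem}

\begin{proof}
An integer $0<n<t$ that is not counted by $V(t)$ has an inert prime factor.
Hence
\begin{equation}\label{eq:sieve}
   V(t)\ge W(t)-\sum_{q\text{ inert}}W(t/q).
\end{equation}
Define $\Omega(u)$ to be $0$ for $u<1$, to be $(1-1/(2u))^{2}$ for
$1\le u<14$, and to be $1$ for $u\ge14$. Since $W(u)=0$ for $u\le1$ and
$B(u)\le\frac14$, equation~\eqref{eq:W} gives $W(u)\le u\,\Omega(u)/2$. Now
$\Omega$ is the distribution function of a probability measure $d\Omega$ on
$[1,14]$, and
\[
   \int\log u\,d\Omega(u)=\int_1^{14}\bigl(1-\Omega(u)\bigr)\frac{du}u
   =\frac{13}{14}-\frac18\cdot\frac{195}{196}>0.8 .
\]
Multiplying \eqref{eq:sieve} by $2/t$, we find that
\[
   v(t)\ge1-\frac1t-\sum_{q\text{ inert}}\frac{\Omega(t/q)}q
        =1-\frac1t-\int\tau(t/u)\,d\Omega(u).
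\]
By \eqref{eq:mertens0}, for $1\le u\le14$ we have
\[
   \tau(t/u)\le\tau(y)+\log\frac{\log t-\log u}{\log y}+0.003 .
\]
The right-hand side is a decreasing concave function of $\log u$. The lemma
now follows from Jensen's inequality and $1/t<10^{-4}$.
\end{proof}

For the largest degrees we shall iterate this bound once, by means of
Chebyshev's logarithmic weight. The same device is used to count smooth
numbers in~\cite{Hil}.

\begin{lem}\label{lem:iterate}
For $X>1$,
\[
   v(X)\log X\ge\sum_{q\text{ split}}\frac{\log q}{q}\,v(X/q).
\]
\end{lem}

\begin{proof}
For each $n$ counted by $V(X)$ we have $\log X\ge\sum_{q\mid n}\log q$.
Multiply by $1-n/X$ and sum over $n$. This gives
$V(X)\log X\ge\sum_{q\text{ split}}V(X/q)\log q$, as required.
\end{proof}

\section{The conductor bound}\label{sec:bound}

We now prove Theorem~\ref{thm:bound} by reaching a contradiction in each of
three cases.

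\subsection{An inert prime below \texorpdfstring{$11$}{11}}
Suppose that $r\le7$ is inert. Put $y=\Lambda/12$ and
$X=40\sqrt f=480\ell y$. Let $W^{*}(t)=W(t)-W(t/r)$, which is the sum
in~\eqref{eq:W} restricted to $r\nmid n$. Then
\[
   W^{*}(t)=\frac t2\Bigl(1-\frac1r\Bigr)+\frac{B(t)-rB(t/r)}{2t}.
\]
The function $B$ is subadditive, being an increasing concave function of the
distance to the nearest integer that vanishes at distance zero. Thus
$B(t)\le rB(t/r)\le r/4$, and
\begin{equation}\label{eq:Wstar}
   \frac t2\Bigl(1-\frac1r\Bigr)-\frac1t\le W^{*}(t)
   \le\frac t2\Bigl(1-\frac1r\Bigr).
\end{equation}

Consider the integers $0<n<X$ with $r\nmid n$ and $\chi(n)\ne1$, weighted by
$1-n/X$. By orthogonality and \eqref{eq:pv}, applied at $X$ and at $X/r$,
their total weight is at least $(1-1/\ell)(W^{*}(X)-\sqrt f)$. Each of them
has an inert prime factor other than $r$, and this factor exceeds $y$ by
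Proposition~\ref{prop:small}. Therefore
\[
   \Bigl(1-\frac1\ell\Bigr)\bigl(W^{*}(X)-\sqrt f\bigr)
   \le\sum_{y<q\le X}W^{*}(X/q).
\]
Divide by $\frac X2(1-\frac1r)$, which is at least $10\sqrt f$. Using
\eqref{eq:Wstar} and \eqref{eq:mertens0}, we obtain
\begin{equation}\label{eq:case1}
   \log\Bigl(1+\frac{\log(480\ell)}{\log y}\Bigr)
   \ge0.9\Bigl(1-\frac1\ell\Bigr)-0.004 .
\end{equation}
If $\ell\le7$, then \eqref{eq:size} gives $y>37646$. The left-hand side
of~\eqref{eq:case1} is then below $0.572$, while the right-hand side is at
least $0.596$. If $11\le\ell\le97$, then $y>5590$. The left-hand side is then
below $0.810$, while the right-hand side exceeds $0.814$. Both are
contradictions.

\subsection{The main case}\label{sec:maincase}
From now on $2$, $3$, $5$ and $7$ split. Put $y=\Lambda/30$ and
$\lambda=\log y$. By \eqref{eq:size},
\begin{equation}\label{eq:lambda}
   \lambda\ge\log\frac{10^{13/2}}{30\ell}\qquad\text{and}\qquad\lambda>7.71 .
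\end{equation}
Corollary~\ref{cor:tau} gives $\tau(y)\le2/15$, so Lemma~\ref{lem:lower}
becomes
\begin{equation}\label{eq:lower}
   v(t)\ge0.8635-\log\frac{\log t-0.8}{\lambda}
   \qquad\bigl(14\max\{y,8000\}\le t\le f\bigr).
\end{equation}
Comparing this with \eqref{eq:upper} at $t=X=16\sqrt f=480\ell y$, we find that
\begin{equation}\label{eq:case2}
   G:=\log\Bigl(1+\frac{\log(480\ell)-0.8}{\lambda}\Bigr)+\frac{15}{16\ell}
   \ge0.801 .
\end{equation}
Table~\ref{tab:G} bounds $G$ from above. In each row we use the largest $\ell$
in the first term of $G$ and the smallest $\ell$ in the second. The lower
bound for $\lambda$ follows from \eqref{eq:lambda} in the first four rows, and
is an assumption in the last.

\begin{table}[ht]
\caption{Upper bounds for $G$}\label{tab:G}
\centering
\begin{tabular}{lll}
\toprule
degree & $\lambda\ge$ & $G<$\\
\midrule
$\ell=3$          & $10.46$ & $0.795$\\
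$5\le\ell\le7$    & $9.61$  & $0.754$\\
$11\le\ell\le23$  & $8.43$  & $0.784$\\
$29\le\ell\le37$  & $7.95$  & $0.789$\\
$41\le\ell\le97$  & $8.60$  & $0.792$\\
\bottomrule
\end{tabular}
\end{table}

Every row contradicts~\eqref{eq:case2}. In particular,
Theorem~\ref{thm:bound} is now proved for $\ell\le37$.

\subsection{The remaining case}
We are left with $41\le\ell\le97$ and $7.71<\lambda<8.6$, in the notation of
Section~\ref{sec:maincase}. Take $X=60\sqrt f=1800\ell y$. Then
$\log X<\lambda+12.071<20.68$, and \eqref{eq:upper} gives
\begin{equation}\label{eq:case3}
   v(X)\le\frac1{60}+\frac{59}{60\cdot41}<0.0407 .
\end{equation}

Let $q\le1500$. Then $X/(14q)\ge\sqrt f/350\ge\max\{y,8000\}$, so
\eqref{eq:lower} applies with $t=X/q$. Using the inequality
$\log A\le\log14+A/14-1$ with $A=\log t-0.8$, we obtain
\[
   14\,v(X/q)\ge\log q+14\log\lambda-\lambda-22.129\ge\log q-1.25 .
\]
The last step holds because $14\log\lambda-\lambda$ increases for $\lambda<14$
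and exceeds $20.885$ at $\lambda=7.71$. Put
\[
   F(q)=\frac{\log q}{q}\max\{0,\ \log q-1.25\}.
\]
Since $v\ge0$, Lemma~\ref{lem:iterate} gives
\begin{equation}\label{eq:iterated}
   14\,v(X)\log X\ge\sum_{q\le1500}F(q)
   -\sum_{\substack{q\le1500\\ q\text{ inert}}}F(q).
\end{equation}
By \eqref{eq:mertens1}, the first sum satisfies
\[
   \sum_{q\le1500}F(q)
   =\int_{e^{1.25}}^{1500}\sum_{u<q\le1500}\frac{\log q}{q}\,\frac{du}{u}
   \ge\frac{(\log1500-1.25)^{2}}{2}-4.14\,e^{-0.625}>16.16 .
\]
Since $6000/\Lambda<1/11$, Corollary~\ref{cor:tau} gives $\tau(1500)\le1/11$.
The second sum in~\eqref{eq:iterated} is therefore at most
\[
   \frac{(\log1500)(\log1500-1.25)}{11}<4.04 .
\]
It follows that
\[
   v(X)>\frac{12.12}{14\cdot20.68}>0.0418,
\]
which contradicts~\eqref{eq:case3}. This completes the proof of
Theorem~\ref{thm:bound}.\qed

\section{The classification}\label{sec:results}

We use two computational results of Lezowski and McGown, neither of which
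depends on GRH.

The first \cite[Prop.~2.2]{LM} states that Table~\ref{tab:list} contains every
norm-Euclidean cyclic field of odd prime degree $\ell<100$ and conductor at
most $F_\ell$. Table~\ref{tab:range} gives $F_\ell$, together with the bound
of Theorem~\ref{thm:bound} rounded up.

\begin{table}[ht]
\caption{Conductor ranges, in units of $10^{13}$}\label{tab:range}
\centering
\begin{tabular}{lcccccc}
\toprule
$\ell$ & $3$--$47$ & $53$--$61$ & $67$--$73$ & $79$--$83$ & $89$ & $97$\\
\midrule
$F_\ell$                & $1$ & $2$   & $3$   & $4$   & $5$   & $6$\\
Theorem~\ref{thm:bound} & $1$ & $1.7$ & $2.4$ & $3.2$ & $3.6$ & $4.3$\\
\bottomrule
\end{tabular}
\end{table}

The second \cite[Prop.~2.3]{LM} evaluates the Euclidean minimum
\[
   M(K)=\sup_{\xi\in K}\ \inf_{\gamma\in\OO}|\Norm(\xi-\gamma)|.
\]
For the quintic fields of conductor $11$, $31$ and $41$ it equals $1/11$,
$25/31$ and $27/41$. For the septic fields of conductor $29$ and $43$ it
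equals $17/29$ and $37/43$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $K$ is norm-Euclidean. By Theorem~\ref{thm:bound} and
Table~\ref{tab:range} we have $f\le F_\ell$, so $K$ appears in
Table~\ref{tab:list}. This proves (3) and (4), and the necessity of the
conditions in (1) and (2). The five fields named in (1) and (2) have $M(K)<1$,
and are therefore norm-Euclidean.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bag}
G.~K. Bagger, \emph{Norm-Euclideanity in cyclic fields},
arXiv:2610.30621 (2026).

\bibitem{Cubic}
G.~K. Bagger, A.~R. Booker, B.~Kerr, K.~J. McGown, V.~Starichkova and
T.~Trudgian, \emph{The determination of norm-Euclidean cyclic cubic fields},
arXiv:2507.05862 (2025).

\bibitem{BBT}
G.~K. Bagger, A.~R. Booker and T.~Trudgian, \emph{Determining norm-Euclidean
complex cubic fields}, arXiv:2610.38073 (2026).

\bibitem{Bur}
D.~A. Burgess, \emph{On character sums and primitive roots},
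Proc. London Math. Soc. (3) \textbf{12} (1962), 179--192.

\bibitem{DE}
H.~Davenport and P.~Erd\H{o}s, \emph{The distribution of quadratic and higher
residues}, Publ. Math. Debrecen \textbf{2} (1952), 252--265.

\bibitem{Fra}
F.~J. Francis, \emph{An investigation into several explicit versions of
Burgess' bound}, arXiv:1910.13669 (2019).

\bibitem{Hei}
H.~Heilbronn, \emph{On Euclid's algorithm in cyclic fields},
Canad. J. Math. \textbf{3} (1951), 257--268.

\bibitem{Hil}
A.~Hildebrand, \emph{On the number of positive integers $\le x$ and free of
prime factors $>y$}, J. Number Theory \textbf{22} (1986), 289--307.

\bibitem{LPS}
M.~Levin, C.~Pomerance and K.~Soundararajan, \emph{Fixed points for discrete
logarithms}, Algorithmic Number Theory, Lecture Notes in Comput. Sci.
\textbf{6197}, Springer, 2010, 6--15.

\bibitem{LM}
P.~Lezowski and K.~J. McGown, \emph{The Euclidean algorithm in quintic and
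septic cyclic fields}, Math. Comp. \textbf{86} (2017), 2535--2549.

\bibitem{McG}
K.~J. McGown, \emph{Norm-Euclidean cyclic fields of prime degree},
Int. J. Number Theory \textbf{8} (2012), 227--254.

\bibitem{RS}
J.~B. Rosser and L.~Schoenfeld, \emph{Approximate formulas for some functions
of prime numbers}, Illinois J. Math. \textbf{6} (1962), 64--94.

\bibitem{Sen}
S.~Senge, \emph{LAIF: Autoresearch for the rest of us. A framework for open
computational problems, with its results of October and November 2026},
arXiv:2612.01141 (2026).

\end{thebibliography}
\end{document}
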